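# The asymptotic existence of strongly regular and strongly walk-regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Duval's feasibility conditions for a strongly regular digraph with eigenvalues $k,r,s$ and $k<n/2$ are sufficient once $\mu$ exceeds a fixed polynomial in $r-s$. The method also constructs regular digraphs with prescribed order, degree and spectrum for Hoffman polynomials of any degree. We determine which squarefree polynomials with an integer root are Hoffman polynomials of digraphs. For every $\ell\ge3$ we obtain infinitely many regular digraphs that are strongly $\ell$-walk-regular for this $\ell$ only, answering a question of van Dam and Omidi.

## 1. Introduction

Digraphs have no loops or multiple arcs. We write $J$ and $\mathbf 1$ for the all-ones matrix and vector. A digraph with adjacency matrix $A$ is *strongly $\ell$-walk-regular* if $A^\ell\in\langle I,A,J\rangle$ [6]. The central case is $\ell=2$. A $k$-regular digraph on $n$ vertices is *strongly regular* with parameters $(n,k,t,\lambda,\mu)$ if
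$$A^2=tI+\lambda A+\mu(J-I-A).$$

Duval [7] introduced these digraphs in 1988. He showed that, apart from undirected graphs and tournaments, the equation has the form $(A-rI)(A-sI)=\mu J$ with integers $r\ge0>s$. Row sums and the trace give the feasibility conditions
$$n\mu=(k-r)(k-s),\qquad r-s\ \mid\ k+s(n-1).\tag{1}$$
By complementation one may assume $k<n/2$. The basic problem of the subject is to decide which feasible parameter sets occur.

**Previous results.** The known constructions give particular families and are catalogued by Brouwer and Hobart [4]. For example, Jørgensen [12] settled $(r,s)=(1,-1)$ when $\mu\mid k-1$. Gyürki [8] enlarged suitable examples using equitable partitions. In 2026, Byzov and Pushkarev [5] found a family with $(r,s)=(0,-3)$ and $k=n/3$, and Gyürki and Klin [9] gave four families from quasigroups. I know of no earlier sufficiency theorem for general $r,s$.

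For $\ell>2$, van Dam and Omidi [6], extending Lam and van Lint [15], constructed regular examples. Each of those with $\ell>3$ is strongly walk-regular for infinitely many exponents. They asked for digraphs with exactly one exponent $\ell>3$ and with $\mu_\ell>0$, where $\mu_\ell$ is the coefficient of $J$ in $A^\ell$.

**New results.** Our first theorem is an analogue of Wilson's existence theorem for block designs [16].

**Theorem 1.** *There is an absolute constant $c_0$ with the following property. Let $r\ge0>s$ and $n,k,\mu$ be integers with $0<k<n/2$ and $\mu\ge(2(r-s))^{c_0}$. A strongly regular digraph with parameters $(n,k,\mu-rs,\mu+r+s,\mu)$ exists if and only if (1) holds.*

For fixed $r,s$ this covers all degrees from a constant times $\sqrt n$ up to $n/2$. It leaves undecided only $O(\sqrt X)$ feasible sets with $n\le X$. There are $\Omega(X)$ feasible sets in all, as one sees from $n=2(r-s)(2j+1)$, $k=n/2+s$, $\mu=(r-s)j$.

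The lower bound on $\mu$ must grow at least linearly with $r-s$. Indeed, the feasible sets $(45j,12j,4j,j,4j)$ have $r-s=3j$, and none occurs by Jørgensen's classification in rank 5 [13].

A strongly connected $k$-regular digraph has minimal polynomial $(x-k)p(x)$, where $p(A)$ is a nonzero multiple of $J$ [11]. We call this monic $p$ its *Hoffman polynomial*.

**Theorem 2.** *Let $p\in\mathbb Z[x]$ be monic of degree at least 2, with an integer root $\theta\ge0$. Let $\varepsilon>0$, let $n$ be sufficiently large in terms of $p$ and $\varepsilon$, and let $n^{2/3+\varepsilon}\le k\le(1-\varepsilon)n$. Let $\chi\in\mathbb Z[x]$ be monic of degree $n-1$, with the same irreducible factors as $p$. Suppose that $x-\theta$ has multiplicity at least $\varepsilon n$ in $\chi$, and that every other irreducible factor has multiplicity at least $\varepsilon k$.*

*Then there is a $k$-regular digraph with characteristic polynomial $(x-k)\chi$ and $p(A)\in\mathbb ZJ$ if and only if $n\mid p(k)$ and the roots of $\chi$ sum to $-k$.*

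The *mean* of a polynomial is the average of its roots.

**Corollary 3.** *Let $p\in\mathbb Z[x]$ be monic and squarefree, of degree at least 2, with an integer root. The following are equivalent.*

1. *$p$ is the Hoffman polynomial of a digraph.*
2. *$p$ is the Hoffman polynomial of infinitely many digraphs.*
3. *Some irreducible factor of $p$ has mean less than $0$, and some irreducible factor has mean greater than $-1$.*

**Corollary 4.** *For every $\ell\ge3$, infinitely many regular digraphs are strongly $\ell$-walk-regular with $\mu_\ell>0$ and are strongly walk-regular for no other exponent. For $\ell=5$ they can be chosen diagonalizable with real spectrum.*

The constants are not optimized. We do not settle small $\mu$, which includes the mixed Moore graphs. The undirected version of the question of van Dam and Omidi (see [14]) is also not addressed.

**Method.** We construct $A=\theta I+PB+VW$. The low-rank matrix $PB$ supplies the degree $k$. The sparse signed matrix $VW$ removes the diagonal and adjusts the multiplicities of the eigenvalues. The two parts annihilate each other. Section 3 builds them from an approximately uniform integer quotient matrix, and Section 4 constructs that matrix.

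## 2. Tools

**Rounding** (the argument of Beck and Fiala [1]). *Suppose variables in $[0,1]$ are partitioned into groups with integer sums. Suppose also that we are given linear forms with coefficients in $\{0,1\}$, each variable occurring in at most $\Delta$ forms. Then the fractional variables can be rounded to $0$ or $1$, preserving all group sums and changing each form by at most $2\Delta$.*

To see this, suppose $u>0$ variables are fractional. At most $u/2$ groups contain one, and fewer than $u/2$ forms contain more than $2\Delta$ of them. Move the fractional variables in a direction preserving these sums and forms until one becomes integral, and repeat.

**The local lemma for permutations** (Erdős–Spencer and Lu–Székely; see [10, Theorem 1.1]). Choose several independent uniformly random bijections. Suppose each bad event prescribes the images of some elements. Write $E\sim E'$ if the two events involve a common domain or range element. If nonnegative weights satisfy
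$$\omega(E)\ge\Pr(E)\prod_{E'\sim E}(1+\omega(E'))$$
for every bad event $E$, then all bad events can be avoided.

**Expanders** (for example [2]). There is an absolute constant $\Delta_0$ such that every finite set carries a graph of maximum degree at most $\Delta_0$ with at least $\min(|U|,|U^c|)$ edges leaving each subset $U$.

**Prescribed diagonals** (Borobia [3]). A nonscalar square integer matrix is similar over $\mathbb Q$ to an integer matrix with any prescribed integer diagonal of the same trace.

## 3. From a quotient matrix to a digraph

We write $[j]$ for the standard basis vector indexed by $j$, as a row or column according to context.

**Proposition 5.** *There is an absolute constant $c_1$ such that the following holds for integers $D\ge2$, $C\ge D^{c_1}$ and $0\le\theta\le D$. Suppose we are given the following data.*

- **(H1)** *Positive integers $w_1,\dots,w_m$ with sum $n$ and mean $c$, where $c/2\le w_j\le2c$, and a partition of $\{1,\dots,m\}$ into colours $I_1,\dots,I_T$, each of size at least $m/D$. Let $\sigma:\mathbb R^m\to\mathbb R^T$ record the coordinate sums over the colours.*
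- **(H2)** *A real number $\delta\le1-1/D$ with $\delta m\ge C$ and $\delta c\ge C$, and an integer $m\times m$ matrix $Z$ with $|Z_{ij}-\delta w_j|\le\delta c/C$.*
- **(H3)** *Vectors $a,b\in\mathbb Z^T$ with $\big|a_t-\delta|I_t|\big|\le\delta m/C$ and $|b_t|\le\delta m/C$, such that $\sigma(Z[j])\in w_ja+\mathbb Zb$ for all $j$.*
- **(H4)** *A block diagonal integer matrix $M$ of order $h\le(1-1/D)n$. Its blocks have order at most $D$, its entries have absolute value at most $D$, its diagonal entries differ by at most $1$, and $\operatorname{tr}Z+\operatorname{tr}M+\theta(n-h)=0$.*

*Then there is a partition of $n$ vertices into cells of sizes $w_j$, with $n\times m$ incidence matrix $P$, and there are integer matrices $B,V,W$ such that*
$$BP=Z,\quad BV=0,\quad WP=0,\quad WV=M-\theta I,\quad \mathbf 1^{\mathsf T}V=0.\tag{2}$$
*Every column $x$ of $B$ satisfies $\sigma(x)\in a+\mathbb Zb$, and $\theta I+PB+VW$ is a $(0,1)$-matrix with zero diagonal.*

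*Proof.* In this proof, the constants in $O(\cdot)$ and the reciprocals of those in $\Omega(\cdot)$ are bounded by absolute powers of $D$. They do not depend on $C$. We choose $c_1$ last, so that every quantity $O(1/C)$ is as small as needed. Put $\Lambda=1+c/m$. By (H2),
$$\Lambda\le2\delta c/C,\qquad 1+m/c\le2\delta m/C.\tag{3}$$

### Step 1. Marks

Call $h$ of the vertices *pivots* and the others *ordinary*. The pivots will be matched with the indices $\alpha$ of $M$. We mark $\operatorname{tr}Z$ objects among the ordinary vertices and the indices. They will correspond to the diagonal ones of $PB$. Write $\eta=1$ on marked objects and $\eta=0$ on the others.

Put $q_\alpha=-M_{\alpha\alpha}$ and $n_0=\lfloor n/(2D(\theta+1))\rfloor$. We have
$$C\le\operatorname{tr}Z\le\Big(1-\frac1{2D}\Big)n,\qquad \sum_\alpha q_\alpha=\operatorname{tr}Z+\theta(n-h).$$
Hence all $q_\alpha\ge0$, and $h\ge C/D$.

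If $\operatorname{tr}Z\le n-h-n_0$, mark only ordinary vertices. Otherwise mark all but $n_0$ ordinary vertices, and put the remaining marks on indices with the largest $q_\alpha$. With $u$ ranging over ordinary vertices, we claim that
$$q_\alpha\ge\eta_\alpha,\qquad \sum_\alpha(q_\alpha-\eta_\alpha)=\sum_u(\theta+\eta_u),\qquad \sum_{\alpha\text{ marked}}(q_\alpha-1)\le\sum_{u\text{ marked}}(\theta+1).\tag{4}$$

The equality is (H4), and the inequalities are clear if no index is marked. Suppose some index is marked. If some $q_\alpha=0$, then all $q_\alpha\le1$, and every marked index has $q_\alpha=1$ because $\sum q_\alpha\ge\operatorname{tr}Z$. If all $q_\alpha\ge1$, the unmarked indices contribute at least $n-\operatorname{tr}Z-n_0\ge\theta n_0$ to the left side of the equality, while the unmarked vertices contribute exactly $\theta n_0$ to the right side. This proves (4).

### Step 2. Classes

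We partition the vertices into *classes* of size $O(1)$. Each class carries auxiliary arcs, called *links*.

Put $d_0=\theta+1+2D^3$. A *core* consists of four sets $K_i$ ($i\in\mathbb Z/4$), each of $d_0$ unmarked ordinary vertices, with all links from $K_i$ to $K_{i+1}$. To *attach* an ordinary vertex to a core, give it links to all of $K_0$. To attach a pivot, give it one link into $K_0$.

A *pair* $(\kappa,\kappa')$ consists of two classes. The class $\kappa$ is a core. The class $\kappa'$ is another core with one unmarked ordinary vertex attached, called the *tip*. Form $3Nm$ disjoint pairs, where
$$N=\Big\lfloor\frac{n_0}{12m(8d_0+1)}\Big\rfloor=\Omega(c).$$
From the remaining unmarked ordinary vertices form $\Omega(n)$ further cores. Attach all other vertices to these as evenly as possible, giving the remaining classes.

The undirected graph of links is simple and triangle-free. The head of every link is unmarked and ordinary. For each ordinary vertex $u$, call $\theta+\eta_u$ of its outgoing links *active*. A *node* is a pair, or a class belonging to no pair.

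### Step 3. Tokens

Each index $\alpha$ *owns* one *home* token and $q_\alpha-\eta_\alpha$ *diagonal* tokens. Its diagonal tokens *serve* $\alpha$ and have sign $-1$. For $\alpha\ne\beta$ there are also $|M_{\alpha\beta}|$ tokens that are owned by $\beta$, serve $\alpha$, and have the sign of $M_{\alpha\beta}$. Home tokens serve no index.

We place the tokens on distinct links as follows.

- Home tokens go bijectively to the links leaving pivots.
- Diagonal tokens go bijectively to the active links, and a token with a marked owner goes to a link with a marked tail. This is possible by (4).
- The other tokens go to other links.

Links with no token are then deleted. Let $G$ be the bipartite multigraph on the nodes and the blocks of $M$ in which each link joins its node to the block of its owner. It has maximum degree $O(1)$.

*We can arrange that $G$ has girth greater than $8$.* First place only the home and diagonal tokens. Their links are of three sorts: home, active with marked tail, and active with unmarked tail. Each nonempty sort has $\Omega(C)$ members.

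If the girth is at most $8$, take an edge on a shortest cycle. Exchange its token with that of an edge of the same sort at distance greater than $8$. A new cycle of length at most $8$ must use both new edges and arise by splicing two old cycles. It is therefore longer than the shortest old cycle. So the number of cycles of the shortest length decreases, and repetition gives girth greater than $8$.

There remain at most $nD^2$ tokens and at least $2nD^2$ free links. Place these tokens one at a time, each in a node at distance greater than $8$ from the block of its owner.

We now identify links with their tokens. Write $o(f)$ for the owner of $f$, and $f^*$ for the home link of $o(f)$. Let $p_\alpha$ be the tail of the home link of $\alpha$, and give $p_\alpha$ the mark of $\alpha$.

### Step 4. The sparse matrix

For a link $f$ put $\partial_f=[\operatorname{tail}f]-[\operatorname{head}f]$. For a link $e$ with tail $u$, define the row vector
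$$z_e=[u]-\sum_{f\ni u,\ f\ne e}\partial_f(u)\,[p_{o(f)}].$$
Let $V$ have columns $x_\alpha$ and let $W$ have rows $y_\alpha$, where
$$x_\alpha=\sum_{o(f)=\alpha}\partial_f,\qquad y_\alpha=-(\theta+\eta_\alpha)[p_\alpha]+\sum_{e\text{ serves }\alpha}\operatorname{sgn}(e)\,z_e.$$

The entry $x_\beta(p_\alpha)$ is $1$ if $\alpha=\beta$ and $0$ otherwise. Hence $z_ex_\beta$ is $1$ if $o(e)=\beta$ and $0$ otherwise. This gives $WV=M-\theta I$. Also, each $x_\alpha$ sums to zero on every class.

Put $S=\theta I+VW$. For a class $\kappa$, let $F(\kappa)$ consist of $\kappa$ and all vertices whose row of $S$ is nonzero on $\kappa$.

**Claim.**

(a) *$S$ has entries in $\{0,\pm1\}$ and $S_{vv}=-\eta_v$. No row has both signs on one class. The row of an unmarked vertex is nonnegative on its own class.*

(b) *$F(\kappa)$ lies in nodes within distance $4$ of the node of $\kappa$, and meets at most one class of each node.*

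(c) *$\operatorname{supp}x_\alpha\cup\operatorname{supp}y_\alpha$ lies in nodes within distance $3$ of the block of $\alpha$, and meets at most one class of each node. If $v$ lies in both supports, then $x_\alpha(v)=1$ and $y_\alpha(v)<0$.*

*Proof.* Row $v$ of $VW$ is $\sum_{f\ni v}\partial_f(v)y_{o(f)}$. Suppose a link $e$ with tail $v$ serves $o(f)$, where $f\ni v$. Then $e=f$, since $G$ has no parallel edges, and so $e$ is active. Collecting the terms from the active links leaving $v$ shows that row $v$ of $S$ is
$$-\eta_v[v]+\sum_{f\ni v}\gamma_f[p_{o(f)}]+\sum_{f\ni v}\ \sum_{\substack{e\text{ serves }o(f)\\ \operatorname{tail}e\ne v}}\partial_f(v)\operatorname{sgn}(e)\,z_e.\tag{5}$$
Here $\gamma_f=\eta_v-\eta_{o(f)}-1$ if $f$ is active with tail $v$, and $\gamma_f=\partial_f(v)(\eta_v-\eta_{o(f)})$ otherwise. The placement of the diagonal tokens ensures $|\gamma_f|\le1$.

Expand the $z_e$ in (5). Each term after the first determines a walk in $G$ from the node of $v$ to the node of that term:

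- $(f,f^*)$ for $[p_{o(f)}]$;
- $(f,e)$ for $[\operatorname{tail}e]$;
- $(f,e,f',f'^*)$ for the term $[p_{o(f')}]$ of $z_e$.

Cancel consecutive equal edges. This leaves a path of length at most $4$. By the girth condition, different paths end in different nodes. We list the nonzero terms belonging to each path.

- *The empty path.* A home link with head $v$ contributes its tail, with coefficient $0$ or $1$. An active link from $u$ to $v$ contributes $u$ and the pivots linked to $u$, all with coefficient $1$. These vertices are distinct and differ from $v$. They occur only if $v$ is a head, and then $v$ is unmarked.
- *A path $(f,e)$ with $e$ not a home link.* The terms are the tail of $e$ and the pivots linked to it, all with the same coefficient $\pm1$.
- *A path $(f',f'^*)$.* There is at most one term. Two terms would force $f'$ to contain either $v$ and an in-neighbour of $v$ along another link, or two in-neighbours of $v$. This is impossible in a simple triangle-free graph.
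- *A path of length $4$.* There is one term.

This proves (a). A nonempty path begins with a link in the class of $v$, and the terms of the empty path lie in that class. Uniqueness of paths therefore gives (b).

For (c), use in the same way the walks from the block of $\alpha$. These are the single links that $\alpha$ owns or that serve $\alpha$, and the walks $(e,f',f'^*)$. After cancellation, each term lies in the class of the last link of its path, which gives the first assertion. Suppose $v$ lies on a link $f$ owned by $\alpha$ and $y_\alpha(v)\ne0$. Then the path to $v$ is $(f)$, so $f$ is a home or active link and $v$ is its tail. This gives the stated signs. $\square$

### Step 5. Cells

In each pair, match the vertices of the two cores by a bijection. A *site* is one of these matched couples, or any other single vertex. Two distinct sites *conflict* if their nodes are at distance at most $8$ in $G$. Each site conflicts with $O(1)$ others.

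There are four kinds of sites: marked vertices, couples, tips, and other unmarked vertices. Give cell $j$ respectively
$$Z_{jj},\qquad 12Nd_0,\qquad 3N,\qquad w_j-Z_{jj}-3N(8d_0+1)$$
*places* for these kinds. The last number is at least $c/(8D)$. For each kind there are as many places as sites, and each cell contains an $O(1/m)$ fraction of the places.

*We can assign the sites to places so that no cell contains a conflict, and there are $O(\Lambda)$ conflicts between any two cells.*

Choose a random bijection for each kind. Put $R=\lceil K\Lambda\rceil$, where $K=O(1)$ is large. There are two types of bad event:

- two conflicting sites occupy specified places in one cell;
- the sites of $R$ disjoint conflicts occupy specified places, all these conflicts running between the same two cells.

Give an assignment of one site to one place the weight $9/n_*$, where $n_*$ is the number of sites of its kind. Let $\omega(E)$ be the product of the weights of the assignments in $E$. If $E$ has $j$ assignments, then $\Pr(E)\le3^{-j}\omega(E)$, because $n_*(n_*-1)\cdots(n_*-i+1)\ge(n_*/3)^i$ for $i\le n_*$. So the local lemma applies if the events involving any given site or place have total weight at most $1/2$.

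Events of the first type contribute $O(1/m)$. For the second type, the conflict involving the given site or place contributes total weight $O(1)$ and determines the two cells. Each further conflict contributes $O(c/m)$. The total is at most
$$O(1)\cdot\frac{O(c/m)^{R-1}}{(R-1)!}\le\frac14.$$
Thus all bad events can be avoided. A graph of degree $O(1)$ with no matching of size $R$ has $O(\Lambda)$ edges, which proves the assertion.

This defines $P$. By (b) and (c), the vertices of each $F(\kappa)$ lie in distinct cells, and so do those of each $\operatorname{supp}x_\alpha\cup\operatorname{supp}y_\alpha$.

Call a pair a *$j$-pair* if its tip lies in cell $j$. For a $j$-pair,
$$(\mathbf 1_{\kappa'}-\mathbf 1_\kappa)^{\mathsf T}P=[j],\qquad(\mathbf 1_{\kappa'}-\mathbf 1_\kappa)^{\mathsf T}V=0.\tag{6}$$
Moreover, cell $j$ is disjoint from $F(\kappa)$ and meets $F(\kappa')$ only in the tip. Divide the $j$-pairs into three *batches* of size $N$.

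The columns of $B$ will be equal within each class, so that $BV=0$. Write $B(i,\kappa)$ for its entries. We now begin to *prescribe* some of them.

If $v\in F(\kappa)$ lies in cell $i$, prescribe $B(i,\kappa)=1$ if row $v$ of $S$ has a negative entry on $\kappa$, and $B(i,\kappa)=0$ otherwise. For a $j$-pair this gives $B(j,\kappa')=0$, and we also prescribe $B(j,\kappa)=1$. By (a), the following invariant holds.

> **(I)** For every $(0,1)$-completion of the prescribed entries, $S+PB$ is a $(0,1)$-matrix with zero diagonal.

Each class has $O(1)$ prescribed entries. For $i\ne j$, define the *load* of $(i,j)$ as the number of classes $\kappa$ that meet cell $j$ and have $B(i,\kappa)$ prescribed. By the bound on conflicts, all loads are $O(\Lambda)$.

### Step 6. Making $WP=0$

For each $\alpha$ and $v$, create $|y_\alpha(v)|$ *requests* $(\alpha,v)$. Let $j$ be the cell of $v$. We assign the request to a $j$-pair of the first batch, and subtract
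$$\operatorname{sgn}(y_\alpha(v))\,(\mathbf 1_{\kappa'}-\mathbf 1_\kappa)^{\mathsf T}$$
from row $\alpha$ of $W$. Throughout, $y_\alpha$ denotes the original row. By (6), doing this for all requests gives $WP=0$ and preserves $WV$.

Let $U$ be the set of cells other than $j$ that meet $\operatorname{supp}x_\alpha$. Treat the requests in turn. With a large $K=O(1)$, choose the pair so that:

1. $B(i,\kappa)$ and $B(i,\kappa')$ are not yet prescribed for any $i\in U$;
2. $v$ is not its tip, and it has received no request with the same $v$;
3. it has received fewer than $K$ requests;
4. for each $i\in U$ and each cell $j'\ne j$ meeting it, fewer than $K\Lambda$ earlier requests with $i$ in their set $U$ went to pairs meeting $j'$.

There are $O(c)$ requests with a given $j$, and $O(c)$ with a given $i\in U$. There are $O(\Lambda)$ with both. Thus conditions 1, 2 and 3 exclude $O(\Lambda)$, $O(1)$ and $O(c/K)$ pairs. Condition 4 excludes $O(c/(K\Lambda))$ cells $j'$, each meeting $O(\Lambda)$ of the $j$-pairs. Since $N=\Omega(c)$, a suitable pair exists by (3).

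Consider the effect on $S=\theta I+VW$. In each cell $i\in U$, one row changes from zero to a constant $\pm1$ on each of $\kappa$ and $\kappa'$. Prescribe the corresponding entry of $B$ to be $1$ where this constant is $-1$, and $0$ where it is $+1$.

In cell $j$, only row $v$ can change. By (c) and condition 2, it then changes from zero to $+1$ on $\kappa'$ and to $-1$ on $\kappa$. This agrees with the entries already prescribed. So (I) is preserved.

At the end, each class still has $O(1)$ prescribed entries, and all loads are still $O(\Lambda)$. The matrices $V$ and $W$ are now final. It remains to complete $B$.

### Step 7. Reserving switches

Let $\Delta$ be the largest class size. For each $j$ and each colour $I_t$, fix an expander on $I_t\setminus\{j\}$ as in Section 2. For each ordered pair $(i,i')$ of adjacent cells, create $2\Delta$ *switches* for $j$.

We install such a switch in a $j$-pair of the second batch by prescribing four previously free entries:
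$$B(i,\kappa)=B(i',\kappa')=1,\qquad B(i',\kappa)=B(i,\kappa')=0.$$
Flipping these four entries preserves (I) and the colour sums of all columns. By (6), it adds $[i]-[i']$ to column $j$ of $BP$ and changes no other column.

To install all switches, divide those for $j$ into $O(1)$ matchings, viewing each switch as the edge $ii'$. Give each matching its own set of $\Omega(c)$ pairs from the second batch. For each switch, the required entries are free in all but $O(\Lambda)$ pairs of this set. Distribute the switch fractionally and uniformly over these pairs.

Each pair receives total weight $O(m/c)$, and weight $O(1/c)$ from switches involving a given $i$. At most $2c$ pairs meet a cell $j'$. So the switches involving $i$ put total weight $O(1)$ on pairs meeting $j'$.

Apply the rounding lemma, with one group for each switch and one form for each pair and each $(i,j')$. Each variable occurs in $O(1)$ forms. We obtain an installation with $O(1+m/c)$ switches per pair, which increases each load by $O(1)$. Switches in the same pair use different rows, since they belong to one matching. By (3),
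$$\text{each class has }O(\delta m/C)\text{ prescribed entries, and each load is }O(\delta c/C).\tag{7}$$

### Step 8. Completing $B$

First we choose the colour sums $a(\kappa)$ of the columns. By (H2) and (H3),
$$\sigma(Z[j])-w_ja=\nu_jb,\qquad \|\nu_jb\|_\infty=O(\delta mc/C)$$
for some integer $\nu_j$. Split $\nu_j$ as evenly as possible into $N$ integers, one for each $j$-pair of the third batch. If a pair receives $\nu$, put $a(\kappa')=a+\nu b$ and $a(\kappa)=a-\nu b$. For all other classes put $a(\kappa)=a$. Then
$$a_t(\kappa)=\delta|I_t|+O(\delta m/C),\qquad\sum_{\kappa\text{ meets }j}a(\kappa)=\sigma(Z[j]).$$

Next we find a real solution. For each $\kappa$ and $t$, give the free entries $B(i,\kappa)$ with $i\in I_t$ a common value, chosen to make the colour sum $a_t(\kappa)$. By (7), this value is $\delta+O(\delta/C)$.

Put $E=Z-BP$. Its diagonal is zero, because cell $j$ has exactly $Z_{jj}$ marked vertices. Its other entries are $O(\delta c/C)$ by (7), and each of its columns has zero colour sums.

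For each $j$, each $t$ and each two-element subset $\{i,i'\}\subset I_t\setminus\{j\}$, at least $N/2$ of the $j$-pairs in the third batch have rows $i$ and $i'$ free in both classes. Divide the amount
$$\frac{E_{ij}-E_{i'j}}{|I_t\setminus\{j\}|}$$
equally among these pairs. In each of them, add its share to $B(i,\kappa')$ and $B(i',\kappa)$, and subtract it from $B(i',\kappa')$ and $B(i,\kappa)$.

These changes preserve the colour sums and give $BP=Z$. Each entry changes by $O(\delta/C)$ in total. As $\delta\le1-1/D$, all entries remain in $[0,1]$.

Now apply the rounding lemma, with the colour sums of the class columns as groups and the entries of $BP$ as forms. We obtain a $(0,1)$-matrix $B$ respecting all prescribed entries. The new error $Z-BP$ has integer entries of absolute value at most $2\Delta$, zero diagonal, and zero colour sums in each column.

The sum of the errors in column $j$ over $U\subset I_t\setminus\{j\}$ is therefore at most $2\Delta\min(|U|,|U^c|)$ in absolute value. By the max-flow min-cut theorem, this error is the divergence of an integer flow on the expander with capacity $2\Delta$ in each direction. Flip the corresponding switches. Then $BP=Z$ exactly, and (I) completes the proof. $\blacksquare$

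## 4. The quotient matrix

Let $p=(x-\theta)g$, where $\theta\ge0$ and $g\in\mathbb Z[x]$ is monic of degree $d\ge1$. Suppose that $n\mid p(k)$ and $0<\delta:=(k-\theta)/n\le1-1/D$, where $D\ge6d$. Write
$$n_1=\gcd(n,k-\theta),\qquad n=n_1n_2,\qquad k-\theta=n_1k_1.$$
Then $\delta=k_1/n_2$ and $n_2\mid g(k)$. Put $L=1$ if $d=1$, and $L=(\log_2 2n)^2$ otherwise.

**Lemma 6.** *For each integer $C\ge2$ there is an integer $K=K(p,C)$ with the following property. Put $\tau=\lceil KL/(\delta n_1)\rceil$, and suppose that $\tau=1$ or $k_1\ge K\tau^2$. Then there are data satisfying (H1)–(H3) such that $Q=\theta I+Z$ has these properties:*

1. *$Q\mathbf 1=k\mathbf 1$;*
2. *if $x\in\mathbb Z^m$ and $\sigma(x)\in a+\mathbb Zb$, then $w^{\mathsf T}x=k-\theta$ and $g(Q)x\in\mathbb Z\mathbf 1$;*
3. *$Q$ has characteristic polynomial $(x-k)\,g^\nu\,(x-\theta)^{m-1-d\nu}$ for some $\nu$ with $0\le d\nu<m$.*

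*For $p=(x-r)(x-s)$ with $\theta=r\ge0>s$, one can take $K\le(C(r-s))^{c_2}$ with $c_2$ absolute.*

*Proof.* Here implied constants depend only on $p$ and $C$. In the quadratic case they are bounded by absolute powers of $C(r-s)$. We choose $K$ large compared with them.

In each of two cases we define cells and a lattice $\mathcal L\subset\mathbb Z^m$ containing $\mathbf 1$, on which $\varphi(x)=w^{\mathsf T}x/n_1$ is integral. Since $\varphi(\mathbf 1)=n_2$, the map $\varphi$ is defined modulo $n_2$ on $\bar{\mathcal L}=\mathcal L/\mathbb Z\mathbf 1$.

Put $H=\lceil\log_2n_2\rceil$. The *oscillation* of a vector is its largest entry minus its smallest. We will find a basis of $\bar{\mathcal L}$ with the following properties, where $\|\cdot\|$ is the $\ell_1$-norm of the coordinates in this basis.

- **(B1)** The number of basis vectors is divisible by $d$, and each has oscillation at most $2$.
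- **(B2)** The image $\bar x$ of any $x\in\mathcal L$ has $\|\bar x\|=O(\|x\|_1)$.
- **(B3)** There are $dH$ *special* basis vectors such that every residue modulo $n_2$ equals $\varphi(y)$ for some integer combination $y$ of nonspecial basis vectors with $\|y\|=O(1)$.

**Case $\tau=1$.** Use $T=3d$ colours. Put
$$\gamma=(C+1,C-1,C,\dots,C),\qquad \xi=(1,0,-1,0,\dots,0),\qquad \Gamma=3dC.$$
Then $\gamma$ has sum $\Gamma$, and $\xi\cdot\gamma=1$. Write $n_1=\Gamma u+u'$ with $0\le u'<\Gamma$. Cells of colour $t$ have size $u+u'\xi_t$. A *packet* consists of $\gamma_t$ cells of each colour $t$, so it has total size $n_1$. Take $n_2$ packets.

Put $a=k_1\gamma$, $b=0$ and $\mathcal L=\{x\in\mathbb Z^m:\sigma(x)\in\mathbb Z\gamma\}$. On $\mathcal L$ we have $\sigma(x)=\varphi(x)\gamma$. Also $a_t=\delta|I_t|$, $\delta m=k_1\Gamma\ge C$ and $\delta c\ge KL/\Gamma$. Condition (H1) holds for large $K$.

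Choose a *base cell* of each colour in the first packet. The basis consists of two families:

- the indicators $s_i$ of the first $i$ packets, for $0<i<n_2$;
- the differences $[j]-[\text{base cell of the colour of }j]$ for all non-base cells $j$, omitting one cell from each packet after the first.

An omitted difference is recovered, with norm $O(1)$, by comparing its packet with the first. For $x\in\mathcal L$, the vector $x-\varphi(x)s_1$ has zero colour sums and is thus a combination of differences. Hence these $m-T$ vectors generate $\bar{\mathcal L}$, which has rank $m-T$, and (B1) and (B2) hold. Since $\varphi(s_i)=i$, any $dH$ of the differences may be taken as special.

**Case $\tau\ge2$.** Use two colours, with $m_1$ cells of size $n_1\tau$ followed by $m_2$ cells of size $n_1(\tau+1)$. Put $b=(\tau+1,-\tau)$ and $\mathcal L=\mathbb Z^m$.

The integer solutions of $m_1\tau+m_2(\tau+1)=n_2$ form a coset of $\mathbb Zb$. Choose one with $m_1+m_2\equiv1\pmod d$ and with both $m_t$ within $d(\tau+1)$ of $n_2/(2\tau+1)$. Since $n_2>k_1\ge K\tau^2$, both $m_t$ exceed $m/3$, $\tau$ and $2dH+1$.

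Choose an integer solution of $a_1\tau+a_2(\tau+1)=k_1$ with $|a_t-\delta m_t|\le\tau+1$. We have $\delta m\ge k_1/(\tau+1)\ge C(\tau+1)$ and $\delta c\ge KL$. So (H1) and the inequalities in (H3) hold.

Let $s_i$ be the indicator of the first $i$ cells. The basis $s_1,\dots,s_{m-1}$ satisfies (B1) and (B2). The values $\varphi(s_i)$ run from $0$ to $n_2$ in steps of at most $\tau+1$, and
$$\varphi(s_{m_1+i}-s_{m_1}-s_i)=i\qquad(0\le i\le\tau).$$
So every residue is represented with norm at most $4$. Take $s_1,\dots,s_{dH}$ as special. Each special $s_i$ has the same value of $\varphi$ as $s_{dH+1+i}-s_{dH+1}$, which proves (B3).

**The operator.** We construct an endomorphism $\bar Q$ of $\bar{\mathcal L}$ such that
$$\|\bar Q\|=O(L),\qquad \varphi\bar Q\equiv k\varphi\pmod{n_2},$$
and such that $\bar Q$ is similar to a direct sum of companion matrices of $g$. If $d=1$, take multiplication by the root of $g$.

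If $d>1$, make two changes of basis. First use (B3) to add combinations of nonspecial vectors to the special ones, obtaining vectors $v_{j,i}$ with
$$\varphi(v_{j,i})\equiv2^jk^i\pmod{n_2}\qquad(0\le j<H,\ 0\le i<d).$$
Then use binary expansions to subtract from each nonspecial vector a sum of distinct $v_{j,0}$, making its value of $\varphi$ zero modulo $n_2$. The combined change of basis and its inverse have norm $O(H)$.

Let $\bar Q$ act as the companion matrix of $g$ on each list $v_{j,0},\dots,v_{j,d-1}$, and on the other new basis vectors in groups of $d$. Then $\|\bar Q\|=O(H^2)$. The congruence holds because $n_2\mid g(k)$.

For $x\in\mathcal L$, let $Qx$ be the unique lift of $\bar Q\bar x$ with $\varphi(Qx)=k\varphi(x)$. This map is linear, $Q\mathbf 1=k\mathbf 1$, and $g(Q)\mathcal L\subset\mathbb Z\mathbf 1$. Put $Z=Q-\theta I$ on $\mathcal L$.

When $\tau=1$ we must extend $Z$ to $\mathbb Z^m$. We have $\mathbb Z^m=\mathcal L\oplus\mathcal L'$, where $\mathcal L'$ consists of the integer vectors $y$ supported on the base cells with $\xi\cdot\sigma(y)=0$. The two components of each $[j]$ have $\ell_1$-norm $O(1)$. Let $y$ run through the evident basis of $\mathcal L'$ formed by $(0,1)$-vectors with disjoint supports. Define $Zy$ to be the vector in $s_i+\mathbb Z\mathbf 1$, for a suitable $0\le i<n_2$, with $\varphi(Zy)=k_1w^{\mathsf T}y$.

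In both cases $Z$ maps $\mathbb Z^m$ into $\mathcal L$, and $w^{\mathsf T}Z=(k-\theta)w^{\mathsf T}$. Column $j$ of $Z$ has oscillation $O(L)$ and $w$-weighted mean $\delta w_j$. Hence, for large $K$,
$$|Z_{ij}-\delta w_j|=O(L)\le\delta c/C,$$
which gives (H2). The identity $\varphi(Z[j])=k_1w_j$ gives $\sigma(Z[j])\in w_ja+\mathbb Zb$, completing (H3).

An integer vector $x$ with $\sigma(x)\in a+\mathbb Zb$ lies in $\mathcal L$ and has $\varphi(x)=k_1$. This gives property 2. Property 3 follows from the invariant chain $\mathbb Z\mathbf 1\subset\mathcal L\subset\mathbb Z^m$. $\blacksquare$

## 5. Proofs of the main results

In both theorems, necessity follows from row sums and from $\operatorname{tr}A=0$. For sufficiency we combine the last two sections as follows.

Let $\chi$ be monic of degree $n-1$, with roots summing to $-k$. Take the data of Lemma 6, and note that
$$d\nu<m=\frac{\delta n}{\delta c}\le\frac kC.\tag{8}$$
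Suppose that $M$ satisfies $g(M)=0$, that $\chi$ equals $g^\nu\det(xI-M)$ times a power of $x-\theta$, and that $M$ meets the conditions of (H4) other than the trace identity. That identity then also holds, since its left side is the sum of the roots of $(x-k)\chi$.

Proposition 5 gives an adjacency matrix $A=\theta I+XY$, where
$$X=\begin{pmatrix}P&V\end{pmatrix},\qquad Y=\begin{pmatrix}B\\W\end{pmatrix},\qquad \theta I+YX=\begin{pmatrix}Q&0\\0&M\end{pmatrix}.$$
We have $A\mathbf 1=AP\mathbf 1=PQ\mathbf 1=k\mathbf 1$ and $\mathbf 1^{\mathsf T}A=\theta\mathbf 1^{\mathsf T}+w^{\mathsf T}B=k\mathbf 1^{\mathsf T}$. So the digraph is $k$-regular. Since $XY$ and $YX$ have the same nonzero eigenvalues with multiplicity, its characteristic polynomial is $(x-k)\chi$. Finally,
$$p(A)=g(A)XY=X\,g(\theta I+YX)\,Y=P\,g(Q)B.$$
By Lemma 6, every column of this matrix is constant. Its column sums are $p(k)$, so $p(A)=\frac{p(k)}nJ$.

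It remains to choose $M$ and to check the hypothesis of Lemma 6.

**Proof of Theorem 1.** Take $\theta=r$, $g=x-s$, $D=6(r-s)$ and $C=\lceil D^{c_1}\rceil$, where we may assume $c_1\ge1$. Let $\chi=(x-r)^{f_r}(x-s)^{f_s}$, where
$$f_r=\frac{-s(n-1)-k}{r-s}\ge\frac nD,\qquad f_s=\frac{k+r(n-1)}{r-s}\ge\frac k{r-s}.$$
These are integers by (1). By (8) we have $\nu\le f_s$, so we may take $M=sI$ of order $f_s-\nu$.

Assume $\mu\ge\max(2(r-s)^2,8K^4)$. This bound is at most an absolute power of $2(r-s)$. By (1) we have $k-r\ge r-s$, so $k-s\le2(k-r)$. Since $n_2\mid k-s$,
$$\delta n_1=\frac{k-r}{n_2}\ge\frac12,\qquad k_1\cdot\delta n_1=\frac{(k-r)^2}n\ge\frac\mu2.$$
The first inequality gives $\tau\le2K$. If $\tau\ge2$, then $\delta n_1<K$, and the second gives $k_1\ge\mu/(2K)\ge K\tau^2$. So Lemma 6 applies, and $(A-rI)(A-sI)=\mu J$. $\blacksquare$

**Proof of Theorem 2.** Consider any direct sum of companion matrices of irreducible factors of $p$ other than $x-\theta$. Its mean eigenvalue lies in $[q,q+1]$ for an integer $q$ from a finite set depending on $p$.

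For each such $q$, the multiplicity vectors with mean in $[q,q+1]$ are the integer points of a rational polyhedral cone. By Gordan's lemma they form a finitely generated monoid. So our matrix is a direct sum of matrices from a finite list, each with mean eigenvalue in $[q,q+1]$.

By Borobia's theorem, each matrix in the list is similar to an integer matrix with diagonal entries in $\{q,q+1\}$; for scalar matrices this is trivial. Our matrix is therefore similar to one whose block orders and entries are bounded in terms of $p$, and whose diagonal entries differ by at most $1$.

Choose $D$ larger than these bounds and than $\theta$, $6d$ and $1/\varepsilon$. Put $C=\lceil D^{c_1}\rceil$. If $\tau\ge2$, then $\tau\le2KL/(\delta n_1)$, and so
$$\frac{k_1}{\tau^2}\ge\frac{(k-\theta)^3}{(2KLn)^2}\ge K$$
for large $n$. Thus Lemma 6 applies.

By (8), $g^\nu$ divides $\chi$. Form $M$ as above from the irreducible factors of $\chi/g^\nu$ other than $x-\theta$, with their multiplicities. Then $g(M)=0$, and $M$ has order at most $(1-\varepsilon)n$, as required. $\blacksquare$

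**Proof of Corollary 3.** Clearly 2 implies 1. If 1 holds, the digraph is not complete, so its eigenvalues other than $k$ have mean $-k/(n-1)\in(-1,0)$. This gives 3.

Assume 3, and suppose first that the integer root $\theta$ is nonnegative. For each irreducible factor $f$ of $g=p/(x-\theta)$, put
$$d_f=\theta\deg f-(\text{sum of the roots of }f).$$
Choose a factor $f_0$ with negative mean, so that $d_{f_0}\ge\theta\deg f_0+1$.

The polynomial $g$ has a root modulo infinitely many primes. Fix such a prime $n_2>\deg f_0$ not dividing $d_{f_0}$. Let $n_1$ tend to infinity through multiples of $d_{f_0}$ with $n_2\mid g(\theta+n_1)$. Put $n=n_1n_2$ and $k=\theta+n_1$, so that $n\mid p(k)$.

If $f$ has multiplicity $\beta_f$ in $\chi$, the trace condition reads $\sum_f\beta_fd_f=\theta n+n_1$. For $f\ne f_0$ put $\beta_f=d_{f_0}\lfloor\rho n\rfloor$, where $\rho>0$ is a small constant. The condition then determines an integer
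$$\beta_{f_0}=\frac{\theta+1/n_2}{d_{f_0}}\,n+O(\rho n).$$
Since $0<(\theta+1/n_2)\deg f_0<d_{f_0}$, every factor, including $x-\theta$, has multiplicity $\Omega(n)$. Theorem 2 gives infinitely many digraphs with Hoffman polynomial $p$.

If $\theta<0$, apply this to $\pm p(-1-x)$, which has the root $-1-\theta\ge0$ and a factor with negative mean. Then take complements. $\blacksquare$

**Proof of Corollary 4.** Let $p=x^\ell-x-(2^\ell-2)$. It is squarefree, because no root of $\ell x^{\ell-1}-1$ is an algebraic integer. It has the root $2$, and its roots sum to zero, so some factor has negative mean. By Corollary 3, it is the Hoffman polynomial of infinitely many digraphs. These are strongly $\ell$-walk-regular with $\mu_\ell=p(k)/n>0$.

Such a digraph is strongly $j$-walk-regular exactly when the remainder of $x^j$ modulo $p$ has degree at most $1$ [6, Corollary 5.3]. This fails for $2\le j<\ell$. For $\ell<j\le2\ell-2$ the remainder has degree $j-\ell+1\ge2$. For $j=2\ell-1$ it has three nonzero terms.

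All remainders have nonnegative coefficients, so the support of each contains the cyclic shift of the preceding support. Every later remainder therefore has at least three terms. Thus $j=\ell$ is the only exponent.

For real spectrum, take $p=(x-3)(x^2+2x-13)$, with roots $3$ and $-1\pm\sqrt{14}$. Corollary 3 applies, and
$$p(x)\,(x^2+x+20)=x^5-341x+780.$$
So the resulting digraphs are diagonalizable and strongly $5$-walk-regular. Since $0$ is not an eigenvalue, they have no other exponent by [6, Proposition 6.2(iii)]. $\blacksquare$

## References

1. J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981), 1–8.
2. B. Bollobás, The isoperimetric number of random regular graphs, *European J. Combin.* 9 (1988), 241–244.
3. A. Borobia, Fillmore theorem for integers, arXiv:1704.08037.
4. A. E. Brouwer and S. A. Hobart, Parameters of directed strongly regular graphs, https://homepages.cwi.nl/~aeb/math/dsrg/dsrg.html.
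5. V. A. Byzov and I. A. Pushkarev, On an infinite sequence of strongly regular digraphs with parameters $(9(2n+3),3(2n+3),2n+4,2n+1,2n+4)$, arXiv:2603.07707.
6. E. R. van Dam and G. R. Omidi, Directed strongly walk-regular graphs, *J. Algebraic Combin.*, doi:10.1007/s10801-017-0789-8; arXiv:1508.05281.
7. A. M. Duval, A directed graph version of strongly regular graphs, *J. Combin. Theory Ser. A* 47 (1988), 71–100.
8. Š. Gyürki, New infinite families of directed strongly regular graphs via equitable partitions, arXiv:1504.00161.
9. Š. Gyürki and M. Klin, Directed strongly regular graphs from groups, loops and quasigroups, arXiv:2608.16202.
10. D. G. Harris and A. Srinivasan, A constructive algorithm for the Lovász Local Lemma on permutations, arXiv:1612.02663.
11. A. J. Hoffman and M. H. McAndrew, The polynomial of a directed graph, *Proc. Amer. Math. Soc.* 16 (1965), 303–309.
12. L. K. Jørgensen, Directed strongly regular graphs with $\mu=\lambda$, *Discrete Math.* 231 (2001), 289–293.
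13. L. K. Jørgensen, Directed strongly regular graphs with rank 5, *Linear Algebra Appl.* 477 (2015), 102–111.
14. M. Kiermaier, S. Kurz, P. Solé, M. Stoll and A. Wassermann, On strongly walk regular graphs, triple sum sets and their codes, arXiv:2012.06160.
15. C. W. H. Lam and J. H. van Lint, Directed graphs with unique paths of fixed length, *J. Combin. Theory Ser. B* 24 (1978), 331–337.
16. R. M. Wilson, An existence theory for pairwise balanced designs, III, *J. Combin. Theory Ser. A* 18 (1975), 71–79.
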